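\documentclass[11pt]{amsart}
\usepackage{amssymb, amsthm, amsmath, bm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\FI}{\mathrm{FI}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\VI}{\mathrm{VI}}
\newcommand{\kk}{\Bbbk}
\newcommand{\ka}{{\bm\kappa}}
\newcommand{\la}{{\bm\lambda}}
\newcommand{\muu}{{\bm\mu}}
\newcommand{\nuu}{{\bm\nu}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{A short proof of representation stability for VI-modules}
\author{Claude}
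\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gan and Watterlond proved that a finitely generated VI-module over an
algebraically closed field of characteristic zero is representation stable.
We derive their theorem from one inequality: if $V$ is generated in degrees at
most $d$ and $n\ge 3d$, then each irreducible multiplicity in $V_{n+1}$ is at
most the corresponding multiplicity in the image of $V_n$. The inequality
follows directly from Pieri's formula and a change of basis. We also recover the
polynomial growth of $\dim V_n$ in $q^n$, without the hook-length formula.
\end{abstract}

\maketitle

\section{Introduction}

Representation stability, introduced by Church and Farb \cite{CF}, describes
sequences of representations of growing groups whose irreducible decompositions
eventually follow a fixed pattern. For symmetric groups, Church, Ellenberg and
Farb \cite{CEF} traced this behavior to the finite generation of $\FI$-modules.
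Gan and Watterlond \cite{GW} did the same for the groups $G_n=\GL_n(\F_q)$, where
$\F_q$ is a fixed finite field. The aim of this note is to give a simpler proof
of their theorem.

Let $\kk$ be an algebraically closed field of characteristic zero. Modules and
representations are over $\kk$ unless we say otherwise. Write $\VI$ for the
category of finite dimensional $\F_q$-vector spaces and linear injections.

\begin{definition}
A \emph{$\VI$-module} is a functor $V$ from $\VI$ to $\kk$-vector spaces, and a
\emph{submodule} is a subfunctor. We put $V_n=V(\F_q^n)$ and $f_*=V(f)$, and we
let $\phi_n:V_n\to V_{n+1}$ be the map induced by the standard inclusion
$\F_q^n\subset\F_q^{n+1}$. We say that $V$ is \emph{finitely generated in degrees
$\le d$} if some finite subset of $V_0\sqcup\dots\sqcup V_d$ lies in no proper
submodule, and \emph{finitely generated} if this holds for some $d$.
\end{definition}

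Each $V_n$ is a representation of $G_n$. To compare these representations we need
names for the irreducibles. Let $\CC$ be the set of isomorphism classes of
cuspidal irreducible representations of all the $G_n$ with $n\ge1$, and write
$\deg\rho=n$ if $\rho\in\CC$ is a representation of $G_n$. The trivial
representation $\iota$ of $G_1$ belongs to $\CC$. By a \emph{label} we mean a
function $\muu$ from $\CC$ to the set of partitions for which
\[
\|\muu\|=\sum_{\rho\in\CC}\deg(\rho)\,|\muu(\rho)|
\]
is finite. The labels with $\|\muu\|=n$ index the irreducible representations
$L(\muu)$ of $G_n$; see Fact \ref{classification}.

\begin{notation}
For a label $\la$, we denote the parts of $\la(\iota)$ by
$\la_1\ge\la_2\ge\cdots$. For $n\ge\|\la\|+\la_1$, let $\la[n]$ be the label which
agrees with $\la$ away from $\iota$ and has
\[
\la[n](\iota)=(n-\|\la\|,\la_1,\la_2,\dots).
\]
If $X$ is a representation of $G_n$, let $c_\la(X)$ be the multiplicity of
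$L(\la[n])$ in $X$, with the convention that $c_\la(X)=0$ when $\la[n]$ is not
defined.
\end{notation}

A label $\muu$ with $\|\muu\|=n$ equals $\la[n]$ for exactly one $\la$, obtained
by deleting the first row of $\muu(\iota)$. So the length of a finite dimensional
representation $X$ is $\ell(X)=\sum_\la c_\la(X)$.

\begin{definition}[{\cite[Definition 1.5]{GW}}]
A $\VI$-module $V$ is \emph{representation stable} if there is an $N$ such that
the following hold for all $n\ge N$.
\begin{itemize}
\item[(RS1)] $\phi_n$ is injective.
\item[(RS2)] $\phi_n(V_n)$ generates $V_{n+1}$ as a representation of $G_{n+1}$.
\item[(RS3)] $c_\la(V_n)=c_\la(V_N)$ for every label $\la$. (In particular,
$c_\la(V_n)=0$ if $\la[N]$ is not defined.)
\end{itemize}
\end{definition}

\begin{theorem}[{\cite[Theorem 1.6]{GW}}]\label{main}
A $\VI$-module $V$ is finitely generated if and only if it is representation
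stable and every $V_n$ is finite dimensional.
\end{theorem}

We prove this in Section \ref{stability section}, after recalling Pieri's formula
in Section \ref{background section}. Section \ref{dimension section} treats the
following consequence.

\begin{theorem}[{\cite[Theorem 1.7]{GW}}]\label{dimension}
If $V$ is a finitely generated $\VI$-module over any field of characteristic
zero, then there is $P\in\mathbb{Q}[T]$ with $\dim V_n=P(q^n)$ for all large $n$.
\end{theorem}

The proof of Theorem \ref{main} comes down to showing that, for $V$ finitely
generated in degrees $\le d$,
\begin{equation}\label{chain}
c_\la(V_{n+1})\ \le\ c_\la(\phi_n(V_n))\ \le\ c_\la(V_n)
\qquad\text{for all $\la$ and all $n\ge3d$.}
\end{equation}
The length of $V_n$ can drop only finitely often, so both inequalities are
eventually equalities. This gives (RS1) and (RS3) at once.

Let us compare this with earlier work. The proof in \cite{GW}, modeled on
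\cite{CEF}, first shows that a family of coinvariant spaces of $V$ stabilizes.
Each of these spaces mixes the multiplicities of several labels. They are
separated by an induction on $\|\la\|$, which requires checking that the
branching rule is eventually independent of $n$ \cite[Proposition 4.1]{GW}.
Injectivity is obtained separately, from the noetherian property \cite{GL1} or
from \cite[Proposition 4.3]{GW}. Gadish \cite{Gadish} proves, for a wide class of
categories, that $\Hom_{G_n}(F_n,V_n)$ stabilizes for finitely generated free
modules $F$; here too the individual multiplicities remain to be separated.
Nagpal \cite[\S5]{Nagpal} deduces representation stability from his shift theorem,
which rests on the noetherian property and local cohomology. That route also
yields an explicit $N$ in terms of generators and relations \cite{GL2}, which ours
does not.

Our argument treats one label and one value of $n$ at a time. We project $V_{n+1}$
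onto its $L(\la[n+1])$-isotypic part, and then look for $L(\la[2d])$ in a space of
invariants. A constituent of the image of $V_n$ can contribute only if its label
lies between $\la[2d]$ and $\la[n+1]$, and this forces the label to be $\la[n]$.
So there is nothing to separate, no auxiliary sequence to stabilize, and no second
argument for injectivity.

The preparatory steps are not new, and we reprove them. Lemma \ref{branching} is
\cite[Lemma 2.9]{GW}. Lemma \ref{spanning} is the row reduction in
\cite[Lemma 3.4]{GW}; see also \cite{GL1}, where averaging over the same subgroups
is used. The bound $\|\la\|\le d$ is that of \cite[Proposition 3.7]{GW}. The idea
of obtaining stability from monotonicity is due to Church \cite{Church}. For
symmetric groups, the analog of \eqref{chain} follows, already for $n\ge 2d$, from
\cite[Theorem 2.8]{Church}, whose proof works with explicit models of the
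irreducible representations. What we add is the direct proof of \eqref{chain} in
Proposition \ref{key}.

\section{Representations of finite general linear groups}
\label{background section}

\subsection{Notations}

For $m\le n$, we regard $\F_q^m$ as the span of the first $m$ standard basis
vectors of $\F_q^n$, and $G_m$ as a subgroup of $G_n$ through
$g\mapsto\operatorname{diag}(g,1)$. Let $H_m^n\subset G_n$ be the subgroup fixing
$\F_q^m$ pointwise. The parabolic subgroup preserving $\F_q^m$ is
$G_m\ltimes H_m^n$. Hence, for a representation $X$ of $G_n$, the space of
invariants
\[
X^{(m)}=X^{H_m^n}
\]
is a representation of $G_m$.

Given representations $\pi$ of $G_m$ and $\pi'$ of $G_{n-m}$, we inflate
$\pi\boxtimes\pi'$ to this parabolic subgroup, induce to $G_n$, and call the result
$\pi\times\pi'$. This product makes the direct sum $R$ of the Grothendieck groups
of the $G_n$ into a commutative ring \cite{Green}. We write $\iota_r$ for the
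trivial representation of $G_r$.

\subsection{Irreducible representations and Pieri's formula}

Let $\Lambda$ be the ring of symmetric functions, $s_\mu$ the Schur functions, and
$h_r$ the complete symmetric functions. We use the following two classical facts,
as does \cite{GW}.

\begin{fact}[{\cite[\S9]{Zelevinsky}}]\label{classification}
There are ring homomorphisms $\Lambda\to R$, $f\mapsto f(\rho)$, one for each
$\rho\in\CC$, such that $h_r(\iota)=\iota_r$ for all $r$, and such that the
products
\[
L(\muu)=\prod_{\rho\in\CC}s_{\muu(\rho)}(\rho),\qquad \|\muu\|=n,
\]
list the irreducible representations of $G_n$ without repetition.
\end{fact}

\begin{fact}[Pieri's formula {\cite[Chapter I, (5.16)]{Mac}}]\label{pieri}
For a partition $\nu$, the product $s_\nu h_r$ is the sum of the $s_\mu$ over all
partitions $\mu$ with $|\mu|=|\nu|+r$ and
$\mu_1\ge\nu_1\ge\mu_2\ge\nu_2\ge\cdots$.
\end{fact}

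For labels $\nuu$ and $\muu$, write $\nuu\preccurlyeq\muu$ if they agree away from
$\iota$ and
\[
\muu_1\ge\nuu_1\ge\muu_2\ge\nuu_2\ge\cdots.
\]
Together, the two facts give
\begin{equation}\label{induction}
L(\nuu)\times\iota_r\ \cong
\bigoplus_{\muu\succcurlyeq\nuu,\ \|\muu\|=\|\nuu\|+r}L(\muu).
\end{equation}

\begin{lemma}\label{branching}
If $\|\muu\|=n\ge m$, then
\[
L(\muu)^{(m)}\ \cong\bigoplus_{\nuu\preccurlyeq\muu,\ \|\nuu\|=m}L(\nuu).
\]
\end{lemma}

\begin{proof}
For $\|\nuu\|=m$, Frobenius reciprocity gives
\[
\Hom_{G_m}\bigl(L(\nuu),L(\muu)^{(m)}\bigr)\cong
\Hom_{G_n}\bigl(L(\nuu)\times\iota_{n-m},L(\muu)\bigr).
\]
Now apply \eqref{induction}.
\end{proof}

\section{Monotonicity and stability}\label{stability section}

\subsection{Monotonicity of multiplicities}

In this subsection, $V$ is finitely generated in degrees $\le d$. Then $V_n$ is
spanned by the vectors $f_*(v)$, where $v\in V_j$ is one of the generators (so
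$j\le d$) and $f:\F_q^j\to\F_q^n$ is a linear injection. In particular, $V_n$ is
finite dimensional. Note that any $g\in G_n$ which fixes the image of an injection
$f$ pointwise also fixes the image of $f_*$ pointwise, because $gf=f$.

\begin{lemma}\label{spanning}
If $n\ge m+d$, then $V_{n+1}$ is spanned by the $H_m^{n+1}$-translates of
$\phi_n(V_n)$.
\end{lemma}

\begin{proof}
Take a spanning vector $f_*(v)$ of $V_{n+1}$ as above. The subspace
$\F_q^m+\operatorname{im}f$ has dimension at most $n$. Extend the standard basis of
$\F_q^m$ to a basis of this subspace, and then to a basis of $\F_q^{n+1}$. The
element $h$ carrying this ordered basis to the standard one lies in $H_m^{n+1}$,
and $hf$ factors through $\F_q^n$. Hence $hf_*(v)\in\phi_n(V_n)$.
\end{proof}

\begin{proposition}\label{key}
If $n\ge3d$, then $c_\la(V_{n+1})\le c_\la(\phi_n(V_n))$ for every label $\la$.
\end{proposition}

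\begin{proof}
Put $c=c_\la(V_{n+1})$, which we may assume is positive, and put $m=2d$. Choose a
surjection of $G_{n+1}$-representations
\[
p:V_{n+1}\longrightarrow Y=L(\la[n+1])^{\oplus c},
\]
and let $X=p(\phi_n(V_n))$. This is a $G_n$-subrepresentation of $Y^{(n)}$ and a
quotient of $\phi_n(V_n)$. It suffices to show that
\begin{equation}\label{three}
c\ =\ c_\la(Y^{(m)})\ \le\ c_\la(X^{(m)})\ =\ c_\la(X).
\end{equation}

\emph{The first equality.} Some spanning vector $f_*(v)$ has nonzero image in $Y$.
After translating by $G_{n+1}$ we may assume $\operatorname{im}f\subset\F_q^d$, so
$Y^{(d)}\ne0$. Lemma \ref{branching} then provides $\nuu\preccurlyeq\la[n+1]$ with
$\|\nuu\|=d$. Since $\nuu_i\ge\la[n+1]_{i+1}=\la_i$ for all $i$, we get
$\la_1\le\|\la\|\le d$. Thus $\la[m]$ is defined, and
$\la[m]\preccurlyeq\la[r]$ for all $r\ge m$. By Lemma \ref{branching},
$c_\la(Y^{(m)})=c$.

\emph{The inequality.} Let $e$ and $e'$ be the operators on $Y$ which average over
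$H_m^{n+1}$ and over its subgroup $H_m^n$, respectively. By Lemma \ref{spanning},
the $H_m^{n+1}$-translates of $X$ span $Y$, so
\[
Y^{(m)}=eY=eX=ee'X=eX^{(m)}.
\]
As $e$ commutes with $G_m$, the representation $Y^{(m)}$ is a quotient of
$X^{(m)}$.

\emph{The last equality.} By Lemma \ref{branching}, $c_\la(X^{(m)})$ counts, with
multiplicity, the constituents $L(\muu)$ of $X$ with $\la[m]\preccurlyeq\muu$.
Since $X\subset Y^{(n)}$, the same lemma shows that each of them satisfies
\[
\la[m]\preccurlyeq\muu\preccurlyeq\la[n+1].
\]
The two outer labels differ only in the first row at $\iota$, so $\muu$ agrees with
them everywhere else. As $\|\muu\|=n$, this means $\muu=\la[n]$. Conversely
$\la[m]\preccurlyeq\la[n]$, so the count is $c_\la(X)$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Suppose that $V$ is finitely generated in degrees $\le d$. We have seen that each
$V_n$ is finite dimensional, and Lemma \ref{spanning} with $m=0$ is (RS2) for
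$n\ge d$. Since $\phi_n(V_n)$ is a quotient of $V_n$, Proposition \ref{key} gives
\eqref{chain}. Summing over $\la$, we obtain
\[
\ell(V_{n+1})\le\ell(\phi_n(V_n))\le\ell(V_n)\qquad\text{for } n\ge3d.
\]
Hence there is $N\ge3d$ such that $\ell(V_n)$ is constant for $n\ge N$. For these
$n$ we have $\ell(\phi_n(V_n))=\ell(V_n)$, which is (RS1), and all the inequalities
in \eqref{chain} are equalities, which gives (RS3).

Conversely, suppose that every $V_n$ is finite dimensional and that (RS2) holds for
$n\ge N$. A submodule containing bases of $V_0,\dots,V_N$ contains every $V_n$, by
(RS2). So these bases form a finite generating set. \qed

\begin{remark}
The noetherian property \cite{GL1} is also a consequence of \eqref{chain}. Let
$U^1\subset U^2\subset\cdots$ be submodules of a module $V$ which is finitely
generated in degrees $\le d$. For $n\ge3d$, the integer $\ell((V/U^i)_n)$ is
non-increasing in both $i$ and $n$. If its minimum is attained at $(i_0,n_0)$, then
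$U^i_n=U^{i_0}_n$ for all $i\ge i_0$ and $n\ge n_0$. In the finitely many degrees
below $n_0$, the chain terminates for dimension reasons.
\end{remark}

\section{Dimension growth}\label{dimension section}

Extending scalars changes neither finite generation nor dimensions, so in Theorem
\ref{dimension} we may take the field to be algebraically closed. By Theorem
\ref{main}, for large $n$ the number $\dim V_n$ is a fixed finite sum of terms
$\dim L(\la[n])$. Theorem \ref{dimension} therefore follows from the next
proposition.

\begin{proposition}
For each label $\la$ there is $P_\la\in\mathbb{Q}[T]$ such that
$\dim L(\la[n])=P_\la(q^n)$ whenever $\la[n]$ is defined.
\end{proposition}

\begin{proof}
We use induction on $m=\|\la\|$. Let $n\ge m+\la_1$. The relation
$\la\preccurlyeq\ka[n]$ says that $\ka\preccurlyeq\la$ and $n-\|\ka\|\ge\la_1$. For
any $\ka\preccurlyeq\la$ we have $n-\|\ka\|\ge n-m\ge\la_1\ge\ka_1$, so $\ka[n]$ is
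defined and the second condition is automatic. Thus \eqref{induction} becomes
\[
L(\la)\times\iota_{n-m}\ \cong\ \bigoplus_{\ka\preccurlyeq\la}L(\ka[n]).
\]
The index of the parabolic subgroup is the number of $m$-dimensional subspaces of
$\F_q^n$, so taking dimensions gives
\[
\dim L(\la[n])=\dim L(\la)\prod_{i=0}^{m-1}\frac{q^n-q^i}{q^m-q^i}
\ -\sum_{\ka\preccurlyeq\la,\ \ka\ne\la}\dim L(\ka[n]).
\]
The last sum runs over a finite set of labels which does not depend on $n$, and
each of them has $\|\ka\|<m$. (For $m=0$ the set is empty.) The induction
hypothesis finishes the proof.
\end{proof}

\end{document}
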